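\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbf A}\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}\newcommand{\id}{\mathrm{id}}
\newcommand{\alg}{^{\mathrm{alg}}}\newcommand{\tr}{\mathrm t_0}
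\newcommand{\AnRing}{\mathrm{AnRing}}\newcommand{\CRing}{\mathrm{CRing}}
\newcommand{\Coh}{\mathrm{Coh}}\newcommand{\Cohh}{\mathrm{Coh}^\heartsuit}
\newcommand{\dAfd}{\mathrm{dAfd}_k}\newcommand{\Afd}{\mathrm{Afd}_k}
\newcommand{\tauet}{\tau_{\mathrm{\acute et}}}
\newcommand{\Psm}{\mathbf P_{\mathrm{sm}}}
\newcommand{\sExt}{\mathcal E\mathrm{xt}}\newcommand{\sHom}{\mathcal H\mathrm{om}}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[A short proof of analytic representability]{A short proof of the
representability theorem in derived analytic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D23; Secondary 14G22, 32G13, 14A30}

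\begin{abstract}
We give a short proof of the theorem of Porta and Yu which characterizes
derived analytic stacks by their truncation and their deformation theory.
It covers complex analytic geometry, non-archimedean geometry in any
characteristic, and all geometric levels. There are two main steps. We show
that a derived quotient of the ring underlying an analytic ring is analytic
in a unique way, and this supplies the deformation theory. We then extend a
smooth chart of the truncation to a derived chart by repeatedly killing a
universal obstruction class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lurie's representability theorem tells us when a moduli functor in derived
algebraic geometry is a geometric stack \cite{Thesis,DAGXIV}. One part of it,
presented separately in \cite[Appendix C]{HAG}, reduces this question to the
underived truncation once the functor has a reasonable deformation theory.

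Derived analytic spaces were introduced by Lurie over $\C$ \cite{DAGIX}, and
by Porta and Yu over non-archimedean fields \cite{PY18}. In \cite{PY20}, Porta
and Yu obtained the analytic counterpart of that reduction. The purpose of this
paper is to prove their theorem by a much shorter route.

\begin{thm}[Porta--Yu, cf.\ Theorem \ref{thm:main}]\label{thm:intro}
A stack on the \'etale site of derived affinoid (resp.\ Stein) spaces is
$n$-geometric exactly when its truncation is $n$-geometric, it is compatible
with Postnikov towers, and it admits a global analytic cotangent complex.
\end{thm}

Let us describe what changes. In \cite{PY20}, split square-zero extensions are
obtained by identifying modules with spectra in abelian group objects of
analytic rings. That identification rests on a flatness theorem for relative
analytification. The cotangent complex is then built from a tangent category
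and computed through derived analytification. We replace all of this by one
statement.

\begin{prop}[Quotients, cf.\ Proposition \ref{prop:quotients}]
\label{prop:intro}
Let $\cA\to\cO$ be a morphism of analytic rings. The derived quotients of
$\cA$ over $\cO$ are the same as the derived quotients of the underlying ring
$\cA\alg$ over $\cO\alg$.
\end{prop}

The reason is that every quotient is built by colimits from quotients by a
single function, and these are derived zero loci. Proposition \ref{prop:intro}
also shows that a square-zero extension of an affinoid is an affinoid: one
lifts the coordinates of an embedding. No general theorem on gluing along
closed immersions is needed.

The second simplification concerns atlases. For an affinoid $U$ over a stack
$F$, consider the functors $T^i=\Ext^i(\LL_{U/F},-)$ on discrete coherent
sheaves. If $U$ is a smooth chart of the truncation, then $T^1=0$. Whenever
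$T^1,\dots,T^{c-1}$ vanish, $T^c$ is corepresentable, and on the square-zero
extension defined by its universal class, $T^c$ vanishes too. Iterating
produces the derived chart (cf.\ Theorem \ref{thm:charts}). This argument
replaces three ingredients of \cite{PY20}: the connectivity estimate for
$\LL_{\tr F/F}$, the separate lifting of \'etale charts, and the theory of
flatness to order $n$ with its choices of splittings. It also allows
$\LL_{U/F}$ to be non-connective, as it is for the chart
$\Sp k\to\mathrm B^2\mathbf G_a$.

\medskip
\paragraph{\textbf{Related works}}
The closest work is \cite{PY20}, preceded in the complex case by
\cite{Porta}. Most statements below on square-zero extensions, cotangent
complexes and smoothness have counterparts there. We prove all those that we
use, and refer to \cite{PY20} only to match definitions. Building a chart
along its Postnikov tower is Lurie's idea (see \cite[Appendix C]{HAG} and
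\cite[\S3.1]{DAGXIV}). Savage \cite{Savage} lifts atlases in an axiomatic
setting designed for bornological foundations. The induction in
\S\ref{sec:necessity} is a condensed form of the one in \cite[\S1.4]{HAG}.
Proposition \ref{prop:intro} is a derived analogue of the fact that quotients
of algebras over a Fermat theory inherit their structure \cite{DK}. Related
derived theories are developed in \cite{Pridham} (complex and overconvergent
geometry in characteristic zero) and \cite{Steffens} ($C^\infty$-geometry).
Lemma \ref{lem:ext} is a variant of Grothendieck's corepresentability
criterion in the theory of cohomology and base change \cite[\S7.7]{EGA}.

\medskip
\paragraph{\textbf{Notations and terminology}}
The field $k$ is $\C$, or is complete for a nontrivial non-archimedean
absolute value. An \emph{affinoid} is a derived Stein space in the first case
and a derived $k$-affinoid space in the second. Affinoids form the
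$\infty$-category $\dAfd$, and the underived ones form $\Afd$. A
\emph{polydisk} in $\bA^r$ is the open unit polydisk if $k=\C$, and the closed
one otherwise. The word \emph{locally} refers to the \'etale topology. We write
$\cS$ for the $\infty$-category of spaces. Indexing is homological, tensor
products are derived, and a module is $c$-connective if its $\pi_i$ vanish
for $i<c$.

\section{Basic notions and foundational results}

This section collects the definitions and the earlier results on which the
proof depends.

Let $\cT$ be the category of smooth $k$-analytic spaces. An \emph{analytic
ring} on an $\infty$-topos $\cX$ is a functor $\cA\colon\cT\to\cX$ which
preserves finite products and pullbacks along \'etale maps, and sends \'etale
coverings to effective epimorphisms. A natural transformation is \emph{local}
if its naturality squares at \'etale maps are cartesian. Analytic rings and
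local transformations form the $\infty$-category $\AnRing(\cX)$. The sheaf
$\cA(\bA^1)$ underlies a sheaf of simplicial commutative $k$-algebras
$\cA\alg\in\CRing(\cX)$. Modules, homotopy sheaves, fibers and cofibers always
refer to $\cA\alg$. A morphism is \emph{surjective} if it is so on $\pi_0$,
and we then call its target a \emph{quotient} of its source.

A \emph{structured topos} is a pair $X=(\cX,\cO_X)$ with
$\cO_X\in\AnRing(\cX)$. A morphism $f\colon X\to Y$ is a geometric morphism
together with a local map $f^{-1}\cO_Y\to\cO_X$. It is a \emph{closed
immersion} if the former is a closed immersion and the latter is surjective.
One calls $X$ a \emph{derived analytic space} if $\cX$ is hypercomplete,
$\tr X=(\cX,\pi_0\cO_X)$ is locally an analytic space with its \'etale topos,
and all $\pi_i\cO_X$ are coherent. We denote by $\Coh^+(X)$, $\Coh^{\ge c}(X)$
and $\Cohh(X)$ the modules with coherent homotopy sheaves which are
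respectively bounded below, $c$-connective and discrete. Given $L\in\Coh^+(X)$
and $m$, attaching finitely many free cells gives locally a map to $L$ from a
perfect module, with $m$-connective cofiber. Hence pullback preserves $\Coh^+$.

We use the following results.

\begin{enumerate}[(F1)]
\item For $V\in\cT$ and $\cX$ hypercomplete, we have
$\Map((\cX,\cA),V)\simeq\Gamma(\cX,\cA(V))$. \'Etale morphisms are those of
the form $(\cX_{/U},\cA|_U)\to(\cX,\cA)$, and a lift of a morphism $f$ through
such a map is a section of $f^{-1}U$
(\cite[\S\S2.2, 2.3, 3.5]{DAGV}, \cite[\S\S2--5]{PY18}).

\item The functor $(-)\alg$ is conservative. Objectwise $m$-truncation
preserves analytic rings, and is left adjoint to the inclusion of the
$m$-truncated ones in $\AnRing(\cX)$
(\cite[11.4, 11.9]{DAGIX}, \cite[3.13, 3.23]{PY18}, \cite[\S3.3]{DAGV}).
We write $X_{\le m}=(\cX,\tau_{\le m}\cO_X)$.

\item Pullbacks of structured topoi along closed immersions exist. They are
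given by the pullback of the topoi and the tensor product of the underlying
rings. In particular, $\AnRing(\cS)$ has pushouts along surjections, and
$(-)\alg$ preserves them. Derived analytic spaces contain analytic spaces as a
full subcategory. They have finite limits, compatible with $\tr$, and given
along closed immersions by the same description
(\cite[11.12, \S12]{DAGIX}, \cite[3.17, \S\S4, 6]{PY18}).

\item The topos of an analytic space has enough points. A closed immersion of
analytic spaces induces a closed immersion of topoi, which is an equivalence
if the ideal is nilpotent \cite[\S3.1]{PY18}. A complex space is Stein if its
reduction is \cite[V.4]{GR}. A morphism $V\to Y$ of analytic spaces is smooth
if and only if $V$ is locally \'etale over some $Y\times\bA^r$, and this can
be tested on a smooth covering of $V$ (for the rigid case see
\cite[\S\S1.6--1.7]{Huber}).

\item If $X$ is an affinoid and the $\cO_X$-module $M$ has coherent homotopy
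sheaves, then $\pi_i\Gamma(X,M)=\Gamma(X,\pi_iM)$. This is the acyclicity
theorem of Cartan and Tate (\cite{GR}, \cite[\S3.2]{dJvdP}), extended to
unbounded complexes by \cite[Tag 0BKZ]{Stacks}.

\item A morphism $A\to B$ in $\CRing(\cX)$ has an algebraic cotangent complex
$\LL_{B/A}$. It corepresents $M\mapsto\Map_{A/\!/B}(B,B\oplus M)$ on
connective modules, and it commutes with stalks \cite[II]{Illusie}. The
universal derivation induces a map $\partial\colon C\to\LL_{B/A}$, where
$C=\cofib(A\to B)$. Suppose that $\cX$ has enough points and that $C$ is
$c$-connective with $c\ge2$. Then $\cofib(\partial)$ is $(c+2)$-connective,
and in particular $\LL_{B/A}$ is $c$-connective. Indeed, the fiber of
$B\otimes_AC\to\LL_{B/A}$ is $(c+2)$-connective by \cite[25.3.6.1]{SAG}, and
the cofiber $C\otimes_AC$ of $C\to B\otimes_AC$ is $2c$-connective.
\end{enumerate}

By (F1) and (F5), any map $\tr X\to\bA^r$ extends to the affinoid $X$. In
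particular, $X$ locally admits a closed immersion into a polydisk.

\begin{lem}\label{lem:slice}
Let $z\colon(\cX,\cO)\to Z=(\cZ,\cO_Z)$ be a morphism of structured topoi.
\begin{enumerate}
\item The $\infty$-category $\AnRing(\cX)_{/\cO}$ is presentable. The functor
$(-)\alg$ to $\CRing(\cX)_{/\cO\alg}$ preserves and detects limits and
filtered colimits.
\item For $\cB$ over $\cO$, the space of extensions of $z$ to $(\cX,\cB)$ is
$\Map_{/\cO}(z^{-1}\cO_Z,\cB)$.
\item The functor $z^{-1}\colon\AnRing(\cZ)_{/\cO_Z}\to\AnRing(\cX)_{/\cO}$
has the right adjoint $z_\bullet\cB=\cO_Z\times_{z_*\cO}z_*\cB$. Both functors
commute with $(-)\alg$.
\end{enumerate}
\end{lem}

\begin{proof}
A functor $\cB\colon\cT\to\cX$ over $\cO$ lies in $\AnRing(\cX)_{/\cO}$ as
soon as it preserves finite products and $\cB\to\cO$ is local, because the
other axioms are inherited from $\cO$ by base change. Every transformation over
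$\cO$ between such functors is local. So the slice is a full subcategory of
$\mathrm{Fun}(\cT,\cX)_{/\cO}$ defined by finite limit conditions. With (F2),
this gives (1) and (3). Statement (2) is the definition of a morphism.
\end{proof}

\begin{lem}\label{lem:tower}
Let $(\cX,\cO_m)$, $m\ge0$, be affinoids with
$\cO_m\simeq\tau_{\le m}\cO_{m+1}$, and let $\cO=\lim\cO_m$, formed over
$\cO_0$. Then $\tau_{\le m}\cO\simeq\cO_m$, so $(\cX,\cO)$ is an affinoid.
In particular, $\cO_X\simeq\lim\tau_{\le m}\cO_X$ for every affinoid $X$.
\end{lem}

\begin{proof}
By (F5), the sections of the $\cO_m\alg$ over any \'etale affinoid form a
Postnikov tower. Their limit therefore has the expected homotopy groups. We
conclude by sheafifying, using hypercompleteness and (F2).
\end{proof}

A morphism of affinoids $f\colon V\to Y$ is \emph{smooth} if $\tr f$ is smooth
and $f$ is \emph{strong}, meaning that $\pi_i\cO_V$ is the underived pullback
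of $\pi_i\cO_Y$ for all $i$. Smooth morphisms form the class $\Psm$.
A \emph{stack} is a hypercomplete sheaf of spaces on $(\dAfd,\tauet)$. Its
restriction to $\Afd$ is denoted by $\tr F$.

We recall the inductive definition of geometricity \cite[\S2.3]{PY16}. The
$(-1)$-geometric stacks are the affinoids, with the identity as atlas. A
morphism is \emph{$n$-representable} if its base change $W\to Y$ to any
affinoid has $n$-geometric source. It is \emph{$n$-smooth} if moreover $W$ has
an $n$-atlas whose members are smooth over $Y$. For $n\ge0$, a stack $F$ is
\emph{$n$-geometric} if its diagonal is $(n-1)$-representable and it has an
\emph{$n$-atlas}, that is, a jointly effectively epimorphic family of
$(n-1)$-smooth maps from affinoids. We say \emph{smooth} for $n$-smooth with
$n$ unspecified. Smooth morphisms are stable under composition and base change.
The same definitions apply over $\Afd$.

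\section{Analytic square-zero extensions}

In this section we prove Proposition \ref{prop:intro} and use it to construct
square-zero extensions of affinoids.

\subsection{Quotients of an analytic ring}

\begin{prop}\label{prop:quotients}
Let $\cX$ be an $\infty$-topos with enough points, and let $\cA\to\cO$ be a
morphism in $\AnRing(\cX)$, with underlying morphism $A\to O$.
\begin{enumerate}
\item Every factorization $A\to B\to O$ with $A\to B$ surjective underlies a
factorization $\cA\to\cB\to\cO$.
\item If $\cB,\cC\in\AnRing(\cX)_{\cA/\!/\cO}$ and $\cA\to\cB$ is surjective,
then
\[\Map_{\cA/\!/\cO}(\cB,\cC)\xrightarrow{\ \sim\ }
\Map_{A/\!/O}(\cB\alg,\cC\alg).\]
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:slice}(1), the functor
$(-)\alg\colon\AnRing(\cX)_{\cA/\!/\cO}\to\CRing(\cX)_{A/\!/O}$ has a left
adjoint $\Psi$. It suffices to prove that the unit $B\to(\Psi B)\alg$ is an
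equivalence for every quotient $B$ of $A$ over $O$. This gives (1). By
conservativity it also gives $\Psi(\cB\alg)\simeq\cB$, whence (2).
By Lemma \ref{lem:slice}(3), $\Psi$ and the unit commute with passing to
stalks. So we may assume that $\cX=\cS$.

First let $B=A/a=A\otimes_{k[t]}k$, where $t$ maps to $a\in\pi_0A$ and to
$0\in k$, with any $A$-algebra map $B\to O$. Consider
\[(\cS,\cO)\longrightarrow\Sp k\xrightarrow{\ 0\ }\bA^1,\]
and let $\cH\to\cK$ be the inverse images of the structure sheaves of $\bA^1$
and $\Sp k$. By (F1) and Lemma \ref{lem:slice}(2), they are the free analytic
rings over $\cO$ on $k[t]$ and on $k$. Hence $\Psi B$ is the pushout of
$\cA\leftarrow\cH\to\cK$. The origin of $\bA^1$ is cut out by the non-zero
divisor $t$, so $\cK\alg\simeq\cH\alg\otimes_{k[t]}k$. Now (F3) gives
\[(\Psi B)\alg\simeq A\otimes_{\cH\alg}\cK\alg\simeq B.\]

Next consider the quotients $B$ of $A$ for which the unit is an equivalence
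for every map $B\to O$ under $A$. This class contains $A$ and is closed under
filtered colimits. It is closed under pushouts by (F3), since every map
between quotients is surjective. Thus it is closed under all colimits.

It remains to see that every quotient $B$ lies in the subcategory generated
under colimits by the $A/a$. This subcategory is coreflective; let $B'\to B$
be the coreflection. The space $\Map_A(A/a,B)$ is the space of paths from $a$
to $0$ in $B$, so $B'\to B$ is an equivalence on these path spaces. Taking
$a=0$ shows that it is bijective on $\pi_i$ for $i>0$. Letting $a$ vary shows
that $\pi_0B'$ and $\pi_0B$ are the same quotient of $\pi_0A$.
\end{proof}

\subsection{Construction of square-zero extensions}

Let $X$ be an affinoid and $M$ a connective $\cO_X$-module. The algebraic
split extension $\cO_X\alg\oplus M[1]$ is a quotient of $\cO_X\alg$. So it has
a unique lift $\cE_M$ to an analytic ring under and over $\cO_X$. We put
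\[\cO_X\oplus M=\cO_X\times_{\cE_M}\cO_X,\qquad X[M]=(\cX,\cO_X\oplus M).\]
The underlying ring is $\cO_X\alg\oplus M$. Given $g\colon X\to Y$ and
$g^*N\to M$, the algebraic map $g^{-1}\cE_N\alg\to\cE_M\alg$ has a
contractible space of analytic lifts, by Proposition \ref{prop:quotients}(2)
for $\cA=g^{-1}\cO_Y$. Hence $X[M]$ is functorial in the pair $(X,M)$.

\begin{rem}
Let $\cE'$ be any functorial lift of $M\mapsto\cO_X\alg\oplus M$ to analytic
rings under and over $\cO_X$. Then $\cE'(M[1])\simeq\cE_M$ by Proposition
\ref{prop:quotients}, and $\cE'(M)\simeq\cO_X\times_{\cE'(M[1])}\cO_X$ by
conservativity. So our $X[M]$ is the one appearing in \cite{PY20}.
\end{rem}

A \emph{derivation} into $M$ is a retraction $d\colon X[M]\to X$ of the
canonical map $X\to X[M]$. The zero derivation is denoted by $d_0$. If $M$ is
$1$-connective, we define the \emph{square-zero extension}
\[X\longrightarrow X_d[M]=
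\bigl(\cX,\ \cO_X\times_{d,\,\cO_X\oplus M,\,d_0}\cO_X\bigr),\]
the fiber product being formed over $\cO_X$. For connective $M$ we have
$X[M]\simeq X_{d_0}[M[1]]$.

\begin{prop}\label{prop:affinoid}
If $X$ is an affinoid and $M\in\Coh^{\ge1}(X)$, then $X_d[M]$ is an affinoid.
\end{prop}

\begin{proof}
Let $\cO'$ be its structure sheaf and $\cR=\pi_0\cO'$. There is a fiber
sequence of $\cO'$-modules $M[-1]\to\cO'\to\cO_X$. So each $\pi_i\cO'$ is an
extension of two coherent $\pi_0\cO_X$-modules, and $\cR\to\pi_0\cO_X$ is
surjective with a coherent square-zero kernel $J$. It is therefore enough to
show that $(\cX,\cR)$ belongs to $\Afd$.

Suppose that $J$ has finitely many global generators and that there is a
closed immersion $i$ of $\tr X$ into a polydisk $D$. By (F5), the coordinates
of $i$ lift to $\cR$. We append the generators of $J$ as further coordinates,
enlarging $D$ accordingly. By (F1) we obtain an extension $(\cX,\cR)\to D$ of
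$i$, and $i^{-1}\cO_D\to\cR$ is surjective. The $\cO_D$-module $i_*\cR\alg$ is
an extension of coherent modules, hence coherent. Thus the kernel of
$\cO_D\alg\to i_*\cR\alg$ defines a closed subspace $Z\subset D$. It is a
nilpotent thickening of $\tr X$, so its topos is $\cX$. Now $\cR$ and $\cO_Z$
are quotients of $i^{-1}\cO_D$ with the same underlying ring, and Proposition
\ref{prop:quotients} gives $(\cX,\cR)\simeq Z$.

These assumptions always hold in the non-archimedean case. Over $\C$ they hold
locally, so $(\cX,\cR)$ is a complex space, and it is Stein by (F4).
\end{proof}

\section{Analytic cotangent complex}

Here we recall the conditions of Theorem \ref{thm:intro}, verify them for
affinoids, and express smoothness as a vanishing of obstructions.

\subsection{Good stacks}

Let $F$ be a stack, $x\colon X\to F$ a map from an affinoid, and
$M\in\Coh^{\ge0}(X)$. We write $\Der_F(x,M)$ for the fiber of
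$F(X[M])\to F(X)$ at $x$, pointed by $0=xd_0$.

\begin{defin}
The stack $F$ is \emph{compatible with Postnikov towers} if for all affinoids
$X$, all $M\in\Coh^{\ge1}(X)$ and all derivations $d$ into $M$, the maps
\begin{align}
F(X_d[M])&\longrightarrow F(X)\times_{F(X[M])}F(X),\label{eq:inf}\\
F(X)&\longrightarrow\lim_mF(X_{\le m})\label{eq:conv}
\end{align}
are equivalences. It has a \emph{global analytic cotangent complex} if each
functor $\Der_F(x,-)$ is corepresented by some $\LL_{F,x}\in\Coh^+(X)$, and
the induced map $\LL_{F,xg}\to g^*\LL_{F,x}$ is an equivalence for every
$g\colon Y\to X$ in $\dAfd$. We call $F$ \emph{good} if it has both
properties.
\end{defin}

Since $\Map(L,M)\simeq\Omega^j\Map(L,M[j])$, a corepresentable functor on
$\Coh^+(X)$ is functorially determined by its restriction to $\Coh^{\ge0}(X)$.
So the Yoneda lemma applies, and $\LL_{F,x}$ is functorial in $F$. It follows
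that good stacks are closed under fiber products, the cotangent complex being
the corresponding pushout.

For a morphism $f\colon F\to G$ of good stacks, set
$\LL_{F/G,x}=\cofib(\LL_{G,fx}\to\LL_{F,x})$. It corepresents the fiber
$\Der_{F/G}(x,-)$ of $\Der_F(x,-)\to\Der_G(fx,-)$. For $N\in\Cohh(X)$, put
\[T^i_{F/G}(x,N)=\Ext^i(\LL_{F/G,x},N).\]
We drop $x$ when it is an identity. A composite $F\to G\to H$ gives a cofiber
sequence of relative cotangent complexes, hence an exact sequence
\begin{equation}\label{eq:les}
\cdots\to T^i_{F/G}\to T^i_{F/H}\to T^i_{G/H}\to T^{i+1}_{F/G}\to\cdots.
\end{equation}

\begin{rem}\label{rem:classical}
The group $T^i_{F/G}(x,N)$ is unchanged if we replace $X$ by $\tr X$. For
$i\le0$ it equals $\pi_{-i}\Der_{F/G}(x,N)$, and $(\tr X)[N]$ is underived.
So for $i\le0$ it depends only on $\tr f$.
\end{rem}

\subsection{The cotangent complex of an affinoid}

\begin{prop}\label{prop:good}
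Every affinoid $Z$ is good. If $x\colon X\to Z$ is a closed immersion of
affinoids, then $\LL_{X/Z}$ is the algebraic cotangent complex of
$x^{-1}\cO_Z\alg\to\cO_X\alg$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:slice}(2) and \ref{lem:tower}, the maps \eqref{eq:inf} and
\eqref{eq:conv} are equivalences on the fibers over $Z(X)$ and over $Z(\tr X)$
respectively. Hence they are equivalences.

By Lemma \ref{lem:slice}(1), the functor $M\mapsto\cO_Z\oplus M$ from
connective modules to $\AnRing(\cZ)_{/\cO_Z}$ preserves limits and filtered
colimits. Let $\LL_Z$ be the value of its left adjoint on $\cO_Z$. Let
$x\colon X\to Z$ be any map and $M$ any connective $\cO_X$-module. The natural
map $\cO_Z\oplus\tau_{\ge0}x_*M\to x_\bullet(\cO_X\oplus M)$ is an equivalence,
since it is one on underlying rings. So pulling back the universal derivation
gives
\[\Map(x^*\LL_Z,M)\simeq\Map_{/\cO_X}(x^{-1}\cO_Z,\cO_X\oplus M).\]
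For coherent $M$ the right side is $\Der_Z(x,M)$. Thus the modules $x^*\LL_Z$
form a global cotangent complex, provided that $\LL_Z$ is coherent. Moreover,
$\cofib(x^*\LL_Z\to\LL_X)$ corepresents
$\Map_{x^{-1}\cO_Z/\!/\cO_X}(\cO_X,\cO_X\oplus-)$. If $x$ is a closed
immersion, Proposition \ref{prop:quotients}(2) identifies this cofiber with
the algebraic cotangent complex.

For \'etale $x$ the displayed formula gives $x^*\LL_Z\simeq\LL_X$, so the
coherence of $\LL_Z$ is a local question. Choose a closed immersion
$i\colon Z\to D$ into a polydisk, and put $A=i^{-1}\cO_D\alg$ and
$B=\cO_Z\alg$. By (F1), $\LL_D$ is finite free. So it suffices to show that
$\LL_{B/A}$ is coherent.

This is the usual cell argument. The sheaf of rings $A$ is coherent, and so
are the $A$-modules $\pi_jB$. We construct, locally, $A$-algebras
$A=B_0\to B_1\to\cdots$ over $B$, with coherent homotopy sheaves, such that
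$\fib(B_m\to B)$ is $m$-connective. We obtain $B_{m+1}$ by attaching
$(m+1)$-cells to $B_m$ along finitely many generators of
$\pi_m\fib(B_m\to B)$, say $s$ of them. It has an exhaustive increasing
filtration with graded pieces $B_m\otimes_k\Sym^j(k^s[m+1])$. These derived
symmetric powers are perfect and $j$-connective, so $B_{m+1}$ again has
coherent homotopy sheaves. Now $\LL_{B_m/A}$ is perfect, and $\LL_{B/B_m}$ is
$(m+1)$-connective for $m\ge1$ by (F6). Hence $\pi_j\LL_{B/A}$ is coherent
for $j<m$. Each $m$ requires only finitely many localizations, so we are done.
\end{proof}

\subsection{Obstructions and Postnikov towers}

Let $f\colon F\to G$ be a morphism of stacks. We shall consider lifting
problems
\begin{equation}\label{eq:square}
\begin{tikzcd}
X\arrow{r}{x}\arrow{d}[swap]{j}&F\arrow{d}{f}\\
X'\arrow{r}[swap]{x'}\arrow[dashed]{ur}&G.
\end{tikzcd}
\end{equation}

\begin{lem}\label{lem:obstruction}
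Let $F$ and $G$ be good, let $X$ be an affinoid and let $M\in\Coh^{\ge1}(X)$.
\begin{enumerate}
\item If $X'=X_d[M]$, then \eqref{eq:square} has an \emph{obstruction}
$o\in\Der_{F/G}(x,M)$, whose paths to $0$ form the space of solutions. It is
natural in $f$ and compatible with \'etale localization on $X'$.
\item Given $u\colon X\to G$, every $\xi\in\Der_{X/G}(\id,M)$ is the
obstruction of such a square with $f=u$ and $x=\id$, for suitable $d$ and $x'$.
\end{enumerate}
\end{lem}

\begin{proof}
Take fibers over $x\in F(X)$ in \eqref{eq:inf}. We find that extensions of
$x$ to $X_d[M]$ are paths from $xd$ to $0$ in $\Der_F(x,M)$, naturally in $F$.
In the same way, $x'$ is a path $\gamma$ from $fxd$ to $0$ in $\Der_G(fx,M)$.
The pair $o=(xd,\gamma)$ is a point of $\Der_{F/G}(x,M)$ with the required
property. In (2), $\xi$ is by definition a pair $(d,\gamma)$ of this kind.
\end{proof}

Taking $f=j$, $x=\id$ and $x'=\id$, we obtain a tautological obstruction
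$\delta\colon\LL_{X/X'}\to M$. By naturality, the class $\xi$ in (2) is the
composite
\begin{equation}\label{eq:factor}
\LL_{X/G}\longrightarrow\LL_{X/X'}\xrightarrow{\ \delta\ }M.
\end{equation}

\begin{lem}\label{lem:postnikov}
Let $X$ be an affinoid.
\begin{enumerate}
\item If $X'=X_d[M]$ with $M\in\Coh^{\ge c}(X)$ and $c\ge2$, then
$\fib(\delta)$ is $(c+2)$-connective.
\item For $m\ge0$, the map $X_{\le m}\to X_{\le m+1}$ is a square-zero
extension with $M=(\pi_{m+1}\cO_X)[m+2]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cA\to\cB$ be the surjection of structure sheaves in question. Its
cotangent complex $\LL$ is algebraic by Proposition \ref{prop:good}, so (F6)
applies. A map $\delta\colon\LL\to M$ amounts to a commutative square over
$\cB$
\[\begin{tikzcd}
\cA\arrow{r}\arrow{d}&\cB\arrow{d}{d}\\
\cB\arrow{r}{d_0}&\cB\oplus M,
\end{tikzcd}\]
and $\delta\partial$ is the induced map of horizontal cofibers. So the square
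is cartesian exactly when $\delta\partial$ is an equivalence. In (1) this
gives $\fib(\delta)\simeq\cofib(\partial)$, which is $(c+2)$-connective.
In (2), (F6) shows that $\partial$ identifies $M=\cofib(\cA\to\cB)$ with
$\tau_{\le m+2}\LL$, and we take $\delta$ to be the truncation map.
\end{proof}

The next lemma provides the universal obstruction classes.

\begin{lem}\label{lem:ext}
Let $X$ be an affinoid, $L\in\Coh^+(X)$ and $i\in\mathbb Z$. Regard
$\Ext^i(L,-)$ as a functor on $\Cohh(X)$.
\begin{enumerate}
\item An element of $\Ext^i(L,N)$ which vanishes locally is zero.
\item If $\Ext^i(L,-)=0$, then $\Ext^{i+1}(L,-)$ is corepresentable, and
$\Ext^i(g^*L,-)=0$ on $\Cohh(Y)$ for every $g\colon Y\to X$ in $\dAfd$.
\end{enumerate}
\end{lem}

\begin{proof}
By adjunction we may assume that $X$ and $Y$ are underived. Locally, $L$ is
approximated to any order by bounded complexes of finite free modules. So the
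sheaves $\sExt^j(L,N)$ are coherent, and (F5) gives
$\Ext^j(L,N)=\Gamma(X,\sExt^j(L,N))$. This proves (1).

Testing the hypothesis of (2) on residue fields gives
\begin{equation}\label{eq:gap}
\pi_i(p^*L)=0\quad\text{for every closed point }p\colon\Sp\kappa\to X,
\end{equation}
where $\kappa$ is finite over $k$. This condition is stable under pullback.
So it suffices to deduce from \eqref{eq:gap} that
\[\sExt^i(L,N)=0\qquad\text{and}\qquad
\sExt^{i+1}(L,N)\xrightarrow{\ \sim\ }\sHom(\pi_{i+1}L,N).\]
By coherence we may check this near each closed point $p$. There we choose a
bounded complex $P$ of finite free modules and a map $P\to L$ with
$(i+3)$-connective cofiber. We may replace $L$ by $P$. After splitting off
acyclic summands near $p$, the differentials of $P$ vanish at $p$. Then
\eqref{eq:gap} says that $P_i=0$, and both assertions follow.
\end{proof}

\subsection{Unobstructed and smooth morphisms}

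\begin{defin}
A morphism $F\to G$ of good stacks is \emph{unobstructed} if
$T^i_{F/G}(x,N)=0$ for all $i\ge1$, all $x\colon X\to F$ and all
$N\in\Cohh(X)$.
\end{defin}

Unobstructed morphisms are stable under base change, and under composition by
\eqref{eq:les}. If $F$ is an affinoid, it suffices to test $x=\id$, by Lemma
\ref{lem:ext}(2).

\begin{lem}\label{lem:unobstructed}
Let $f\colon F\to G$ be unobstructed.
\begin{enumerate}
\item The problem \eqref{eq:square} has a solution if $j$ is
$Y_{\le m}\to Y_{\le m+1}$ or $\tr Y\to Y$, for an affinoid $Y$.
\item If $\tr f$ is an equivalence, then so is $f$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemmas \ref{lem:obstruction} and \ref{lem:postnikov}(2), the obstruction
for $Y_{\le m}\to Y_{\le m+1}$ lies in a space whose homotopy groups are
$\pi_s=T^{m+2-s}_{F/G}(x,\pi_{m+1}\cO_Y)$. This space is connected, which
together with \eqref{eq:conv} proves (1). In (2) it is contractible by Remark
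\ref{rem:classical}, hence so is the space of solutions. By induction
$F(Y_{\le m})\simeq G(Y_{\le m})$ for all $m$, and we conclude by
\eqref{eq:conv}.
\end{proof}

\begin{lem}\label{lem:coordinates}
Let $f\colon V\to Y$ be a morphism of affinoids with $\tr f$ smooth. Locally
on $V$, it factors as
\[V\xrightarrow{\ g\ }V'\xrightarrow{\ e\ }Y\times\bA^r\longrightarrow Y,\]
where $e$ is \'etale and $\tr g$ is an isomorphism. The map $V'\to Y$ is
smooth. If $f$ is smooth, then $g$ is an equivalence.
\end{lem}

\begin{proof}
Locally there is an \'etale map $\tr V\to\tr Y\times\bA^r$ over $\tr Y$.
Lifting its $r$ coordinates gives $h\colon V\to Y\times\bA^r$. Let $V'$ be the
topos of $V$ equipped with $h^{-1}\cO_{Y\times\bA^r}$.

Locally $Y$ is closed in a polydisk $D$, and then
$Y\times\bA^r=Y\times_D(D\times\bA^r)$. Since $D\times\bA^r\to D$ is flat,
(F3) shows that $Y\times\bA^r\to Y$ is strong. So $V'\to Y$ is smooth. If $f$
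is strong too, then $g$ induces isomorphisms on all homotopy sheaves, and is
an equivalence by (F2).
\end{proof}

A \emph{thickening} is a closed immersion of affinoids which induces an
equivalence of topoi. Examples are square-zero extensions, and the map
$d_0\colon X[M]\to X$ for $M\in\Coh^{\ge1}(X)$.

\begin{prop}\label{prop:smooth}\
\begin{enumerate}
\item If $f$ is a smooth morphism of stacks and $j$ is a thickening, then
\eqref{eq:square} has a solution locally on $X'$. The same holds for stacks
on $\Afd$ and underived thickenings.
\item A smooth morphism between good stacks is unobstructed.
\item An unobstructed morphism of affinoids with smooth truncation is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By base change we may take $G=X'$. Locally, $x$ factors through an
affinoid $V\to F$ which is smooth over $X'$. By Lemma \ref{lem:coordinates} we
may assume that $V$ is \'etale over $X'\times\bA^r$. The resulting $r$
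functions on $X$ lift locally to $X'$, giving a section of $X'\times\bA^r$.
Since $X$ and $X'$ have the same topos, (F1) lifts this section to $V$
compatibly with $X\to V$. The underived case is identical.

(2) Let $i\ge1$ and $M=N[i]$. The space $\Der_{F/G}(x,M)$ is the fiber at $x$
of
\[\Map_{/G}(X[M],F)\longrightarrow\Map_{/G}(X,F).\]
This map has the section $d_0^*$. So a point of the fiber is nullhomotopic as
soon as it factors over $G$ through the thickening $d_0\colon X[M]\to X$.
By (1) this holds locally, and Lemma \ref{lem:ext}(1) gives
$T^i_{F/G}(x,N)=0$.

(3) Let $V\to Y$ be the morphism. The question is local on $V$, so we may
factor it through $g\colon V\to V'$ as in Lemma \ref{lem:coordinates}.
Consider the exact sequence
\[T^{i-1}_{V/Y}\to T^{i-1}_{V'/Y}\to T^i_{V/V'}\to T^i_{V/Y}=0
\qquad(i\ge1).\]
For $i\ge2$ the second term vanishes by (2). For $i=1$ the first arrow is
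bijective by Remark \ref{rem:classical}. So $g$ is unobstructed, and it is an
equivalence by Lemma \ref{lem:unobstructed}(2).
\end{proof}

\section{The representability theorem}

We can now prove the theorem in the form stated in \cite[Theorem 7.1]{PY20}.

\begin{thm}\label{thm:main}
Let $n\ge-1$. For a stack $F$ on $(\dAfd,\tauet)$, the following conditions
are equivalent:
\begin{enumerate}
\item $F$ is $n$-geometric for the context $(\dAfd,\tauet,\Psm)$;
\item $\tr F$ is $n$-geometric for the context $(\Afd,\tauet,\Psm)$, and $F$
is compatible with Postnikov towers and has a global analytic cotangent
complex.
\end{enumerate}
\end{thm}

The two implications occupy the next two subsections.

\subsection{Properties of geometric stacks}\label{sec:necessity}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
The functor $\tr$ preserves limits, jointly effectively epimorphic families,
affinoids, and smooth maps of affinoids. By induction it preserves
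$n$-geometric stacks and $n$-smooth maps. We show that $F$ is good by
induction on $n$. The case $n=-1$ is Proposition \ref{prop:good}, so let
$n\ge0$.

Write either of the maps \eqref{eq:inf} and \eqref{eq:conv} as
\[\theta_F\colon F(X')\longrightarrow\lim_\alpha F(X_\alpha).\]
Given $a,b\in F(X')$, the stack $I=X'\times_{F\times F}F$ is
$(n-1)$-geometric. The space of paths from $a$ to $b$ is the fiber of
$I(X')\to X'(X')$ at the identity. The space of paths from $\theta_Fa$ to
$\theta_Fb$ is the corresponding fiber of
$\lim I(X_\alpha)\to\lim X'(X_\alpha)$. Since $\theta_I$ and $\theta_{X'}$ are
equivalences, these spaces agree. So $\theta_F$ is a monomorphism.

Both kinds of diagram are stable under \'etale base change on $X'$, and all
$X_\alpha$ have the same topos as $X'$. Thus $\theta_F$ comes from a
monomorphism of sheaves on $X'$, and it suffices to prove that it is locally
surjective. As $\theta_U$ is an equivalence for affinoid $U$, it is enough to
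lift a given point of $\lim F(X_\alpha)$, locally, to $\lim U(X_\alpha)$ for
some member $U\to F$ of an atlas.

For \eqref{eq:inf}, we first lift locally the map defined on the target of
$d$. Composing with $d$ gives a lift on $X[M]$. By Proposition
\ref{prop:smooth}(1), it extends locally along the thickening
$d_0\colon X[M]\to X$, as required.

For \eqref{eq:conv}, we localize once so that $\tr X\to F$ lifts to $U$.
The map $U\times_FX_{\le m+1}\to X_{\le m+1}$ is smooth, and its source is
good by induction. So it is unobstructed by Proposition \ref{prop:smooth}(2).
By Lemma \ref{lem:unobstructed}(1), a lift on $X_{\le m}$ extends to
$X_{\le m+1}$ without further localization. Hence $F$ is compatible with
Postnikov towers.

Finally, let $x\colon X\to F$. The stack $W=X\times_FX$ is $(n-1)$-geometric,
hence good. Let $e\colon X\to W$ be the diagonal. For $g\colon Y\to X$ and
$M\in\Coh^{\ge0}(Y)$, the equivalence \eqref{eq:inf} for the zero derivation
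gives
\[\Der_F(xg,M)\simeq\Omega\Der_F(xg,M[1])\simeq\Der_{W/X\times X}(eg,M[1]),\]
naturally in $(Y,M)$. Therefore $\LL_{F,xg}$ exists and equals
$\LL_{W/X\times X,eg}[-1]$, compatibly with pullback.
\end{proof}

\subsection{Lifting atlases}

\begin{thm}\label{thm:charts}
Let $F$ be a good stack and $u_0\colon U_0\to\tr F$ a smooth morphism with
$U_0\in\Afd$. Then $u_0$ is the truncation of an unobstructed morphism
$u\colon U\to F$ with $U\in\dAfd$.
\end{thm}

\begin{proof}
We construct affinoids $U_0\to U_1\to\cdots$ over $F$ such that
$U_m=(U_{m+1})_{\le m}$ and
\begin{equation}\label{eq:induction}
T^i_{U_m/F}(-)=0\qquad\text{for }1\le i\le m+1.
\end{equation}

Let $\xi\in T^1_{U_0/F}(N)$. By Lemma \ref{lem:obstruction}(2), it is the
obstruction of a lifting problem for $U_0\to F$ along a square-zero extension
$U_0\to(U_0)_d[N[1]]$. Both of these affinoids are underived, so this is a
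lifting problem for the smooth map $u_0$. By Proposition \ref{prop:smooth}(1)
it is locally solvable, and $\xi=0$ by Lemma \ref{lem:ext}(1). This proves
\eqref{eq:induction} for $m=0$.

Suppose that $U_m$ is constructed. Put $c=m+2$ and $T^i=T^i_{U_m/F}$. Since
$T^{c-1}=0$, Lemma \ref{lem:ext}(2) gives $T^c\simeq\Hom(Q,-)$ for some
$Q\in\Cohh(U_m)$. Let
\[\xi\colon\LL_{U_m/F}\longrightarrow Q[c]\]
be the universal class. Lemma \ref{lem:obstruction}(2) attaches to it a
square-zero extension $j\colon U_m\to U_{m+1}$ over $F$. The fiber of
$\cO_{U_{m+1}}\to\cO_{U_m}$ is $Q[m+1]$, so $U_{m+1}$ is an $(m+1)$-truncated
affinoid whose $m$-truncation is $U_m$.

For $N\in\Cohh(U_m)$, consider the maps
\[\xi^*\colon\Ext^{i-c}(Q,N)\longrightarrow T^i(N).\]
For $1\le i<c$ both sides vanish, and for $i=c$ the map is bijective.
For $i=c+1$ it is injective. Indeed, if an extension $0\to N\to E\to Q\to0$
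lies in the kernel, then $\xi$ lifts to $T^c(E)=\Hom(Q,E)$, and this splits
the extension. The long exact sequence of $\xi$ now gives
\[\Ext^i(\fib(\xi),N)=0\qquad\text{for }1\le i\le c.\]
The factorization \eqref{eq:factor} of $\xi$ yields a fiber sequence
\[j^*\LL_{U_{m+1}/F}\longrightarrow\fib(\xi)\longrightarrow\fib(\delta).\]
Its last term is $(c+2)$-connective by Lemma \ref{lem:postnikov}(1). So the
first two terms have the same $\Ext^i(-,N)$ for $i\le c$. This proves
\eqref{eq:induction} for $m+1$.

By Lemma \ref{lem:tower} there is an affinoid $U$ with $U_{\le m}=U_m$, and
by \eqref{eq:conv} the maps $U_m\to F$ come from a map $u\colon U\to F$.
Fix $i\ge1$ and take $m\ge i$. In the exact sequence
\[T^i_{U_m/F}\longrightarrow T^i_{U/F}\longrightarrow T^{i+1}_{U_m/U},\]
the first term vanishes by \eqref{eq:induction}. The last one vanishes because
$\LL_{U_m/U}$ is $(m+2)$-connective, by Proposition \ref{prop:good} and (F6).
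Hence $u$ is unobstructed.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem \ref{thm:main}]
We use induction on $n$. If $n=-1$, we apply Theorem \ref{thm:charts} to the
identity of $\tr F$. The resulting map $U\to F$ is an equivalence by Lemma
\ref{lem:unobstructed}(2).

Let $n\ge0$. For an affinoid $Y\to F\times F$, the stack
$F\times_{F\times F}Y$ is good and has $(n-1)$-geometric truncation. By
induction, the diagonal of $F$ is $(n-1)$-representable.

Apply Theorem \ref{thm:charts} to the members of an $n$-atlas of $\tr F$,
obtaining unobstructed maps $U_\lambda\to F$. Let $Y\to F$ be a map from an
affinoid. Locally on $Y$, its restriction to $\tr Y$ lifts to some
$U_\lambda$, and then the map itself lifts by Lemma \ref{lem:unobstructed}(1).
So the family is jointly effectively epimorphic.

It remains to see that $U_\lambda\to F$ is $(n-1)$-smooth. The stack
$W=U_\lambda\times_FY$ is good and has $(n-1)$-geometric truncation, so it is
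$(n-1)$-geometric by induction. Let $V\to W$ be a member of an $(n-1)$-atlas.
Both $V\to W$ and $W\to Y$ are unobstructed, the first by Proposition
\ref{prop:smooth}(2), and both have smooth truncation. Hence $V\to Y$ is
unobstructed, and by (F4) its truncation is a smooth map of analytic spaces.
Proposition \ref{prop:smooth}(3) shows that $V\to Y$ is smooth. Thus the
$U_\lambda$ form an $n$-atlas of $F$.
\end{proof}

\end{document}
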